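\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\tb}{\mathit{tb}}
\newcommand{\GC}{\widetilde{\mathrm{GC}}}
\newcommand{\GH}{\widetilde{\mathrm{GH}}}
\newcommand{\GHh}{\widehat{\mathrm{GH}}}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\lh}{\widehat\lambda}
\newcommand{\lt}{\widetilde\lambda}
\newcommand{\xistd}{\xi_{\mathrm{std}}}

\begin{document}

\title[GRID invariants and Lagrangian cobordisms]{A short proof that the GRID invariants obstruct decomposable Lagrangian cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baldwin, Lidman, and Wong showed that a decomposable Lagrangian cobordism gives rise to a map on grid homology carrying the GRID invariants of its top end to those of its bottom end. We give a simpler proof. The map for a pinch is a coordinate projection, and the map for a birth is composed of two more projections and one term of the grid differential.
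\end{abstract}

\maketitle

\section{Introduction}

Give $\R^3$ the contact structure $\xistd=\ker(dz-y\,dx)$, and consider two Legendrian links $\Lambda_-$ and $\Lambda_+$ in it. By a theorem of Chantraine \cite{Cha}, an exact Lagrangian cobordism $L$ from $\Lambda_-$ to $\Lambda_+$ in the symplectization forces the relations
\begin{equation}\label{eq:classical}
\tb(\Lambda_-)-\tb(\Lambda_+)=\chi(L)\quad\text{and}\quad r(\Lambda_-)=r(\Lambda_+)
\end{equation}
among Thurston--Bennequin and rotation numbers. These relations are far from sufficient for a cobordism to exist. Baldwin, Lidman, and Wong \cite{BLW} found a further, computable obstruction in knot Floer homology. It applies in every genus to \emph{decomposable} cobordisms, meaning those built from Legendrian isotopies, pinches, and births. The purpose of this article is to give a simpler proof of their theorem.

\subsection{Obstructions}
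The obstruction is phrased in terms of the GRID invariants
\[
\lh^+(\Lambda),\ \lh^-(\Lambda)\in\HFK(-S^3,\Lambda)
\]
of Ozsv\'ath, Szab\'o, and Thurston \cite{OST}.

\begin{theorem}[{\cite[Theorem 1.2]{BLW}}]\label{thm:main}
Let $\Lambda_-,\Lambda_+\subset(\R^3,\xistd)$ be Legendrian links, and assume that
\begin{itemize}
\item $\lh^+$ vanishes for $\Lambda_+$ but not for $\Lambda_-$, or
\item $\lh^-$ vanishes for $\Lambda_+$ but not for $\Lambda_-$.
\end{itemize}
Then no Lagrangian cobordism from $\Lambda_-$ to $\Lambda_+$ is decomposable.
\end{theorem}

We refer to \cite{BLW} for its consequences for fillings and stabilizations, and for examples in which it goes beyond \eqref{eq:classical}.

\subsection{Proof}
Theorem \ref{thm:main} comes from a stronger statement about the \emph{tilde} grid homology $\GH(\G)$ of a grid diagram $\G$ and its two distinguished classes $\lt^\pm(\G)$. We prove this statement in full. Write $|\Lambda|$ for the number of components of $\Lambda$.

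\begin{theorem}[{\cite[Theorem 1.5]{BLW}}]\label{thm:tilde}
Let $L$ be a decomposable Lagrangian cobordism from $\Lambda_-$ to $\Lambda_+$, and let $\G_-$ and $\G_+$ be any grid diagrams representing these links. Then some homomorphism
\[
\Phi_L\colon\GH(\G_+)\to\GH(\G_-)
\]
of Maslov--Alexander bidegree $\bigl(\chi(L),\tfrac12(\chi(L)+|\Lambda_-|-|\Lambda_+|)\bigr)$ satisfies
\[
\Phi_L(\lt^+(\G_+))=\lt^+(\G_-)\quad\text{and}\quad\Phi_L(\lt^-(\G_+))=\lt^-(\G_-).
\]
\end{theorem}

Legendrian isotopies are covered by \cite{OST}, so the task is to treat pinches and births. The original proof builds three maps for this. One counts pentagons and one counts triangles, according to the orientation of the pinch. The third counts certain nonempty rectangles, after the generators have been sorted into four classes. Each map needs its own cancellation argument and its own lemma on gradings.

We replace this with three observations. First, a rotation of $\R^3$ interchanges the two orientations of a pinch, and one of them is realized by moving two $O$ markings within a $2\times2$ block. The required map then kills the generators containing the center of the block and fixes the rest. Second, the map for a birth can be factored through a diagram with one doubly marked square. Two of the factors are projections, and the third is a chain map for the same reason that $\partial^2=0$. Third, gradings can be ignored until the end, where it is enough to take a homogeneous component.

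\subsection{Antecedents}
The plan of composing one map for each elementary move is that of \cite{BLW}, and our maps are close relatives of theirs. Our pinch map is what their triangle map becomes when the two $O$ markings are in adjacent columns. Our birth map is theirs, with the unknot placed next to an $O$ instead of an $X$. What is new is the reduction of every pinch to this one position, the factorization of the birth map, and the elimination of the grading lemmas. Pentagon maps of the kind used in \cite{BLW} appear earlier in Baldwin's work on transverse braids \cite{Bal}, and the three-map scheme is retained in the filtered and double-point enhanced refinements \cite{JPSWW,LOPS}.

Two devices come from Sarkar \cite{Sar} (see also \cite[Chapter 8]{OSS}): modelling a saddle by moving two $O$ markings in a $2\times2$ block, and modelling a newborn unknot by a doubly marked square. His map for that saddle runs in the direction opposite to ours, and keeps exactly the generators that ours kills. The three factors of our birth map are of kinds familiar from the proof of stabilization invariance \cite[Chapter 5]{OSS}.

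There are also related results that rest on gauge theory or holomorphic curves. Baldwin and Sivek \cite{BS1,BS2} and Golla and Juh\'asz \cite{GJ} treat concordances under weaker hypotheses than decomposability. Juh\'asz, Miller, and Zemke \cite{JMZ} prove functoriality of the transverse invariant for suitably decorated ascending surfaces. We use none of these.

\subsection{Organization}
Section \ref{sec:back} fixes conventions and states the standard facts that we quote. Section \ref{sec:proofs} treats pinches and births, and then proves both theorems.

\section{Background}\label{sec:back}

\subsection{Legendrian knots and Lagrangian cobordisms}\label{ssec:leg}
All links are oriented and nonempty, and are drawn by their fronts in the $xz$-plane.

We say that $\Lambda_+$ is obtained from $\Lambda_-$ by a \emph{pinch} if their oriented fronts agree outside a disk, in which $\Lambda_-$ consists of two cusps pointing at each other and $\Lambda_+$ consists of two disjoint arcs without cusps, one above the other. See Figure \ref{fig:pinch}. The two arcs necessarily run in opposite directions. We say that $\Lambda_+$ is obtained by a \emph{birth} if its front is that of $\Lambda_-$ together with a small disjoint front having two cusps and no crossings. The Legendrian isotopy class of the result does not depend on the position or orientation of this new unknot.

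Pinches, births, and Legendrian isotopies determine elementary exact Lagrangian cobordisms. A cobordism is \emph{decomposable} if, up to isotopy through exact Lagrangians, it is a concatenation of these. We only use that its ends are then related by a finite sequence of the three moves, and that \eqref{eq:classical} holds.

We need one symmetry. Setting $w=z-xy/2$ turns the contact form into $dw+\frac12(x\,dy-y\,dx)$, which is invariant under rotations about the $w$-axis. Rotation through the angle $\pi$ is the map
\[
\rho(x,y,z)=(-x,-y,z).
\]
Hence $\rho(\Lambda)$ is Legendrian isotopic to $\Lambda$ for every $\Lambda$. Its front is the reflection of the front of $\Lambda$ in a vertical line.

\subsection{Knot Floer homology and the GRID invariants}\label{ssec:grid}
A \emph{marked grid} $\G$ is a torus cut into squares by $n$ horizontal and $n$ vertical circles, with at least one square in each row and each column declared to be \emph{marked}. The intersections of the circles are \emph{lattice points}. A \emph{state} is a set of $n$ lattice points, one on each circle. A \emph{rectangle} from a state $\x$ to a state $\y$ is an embedded rectangle, made of squares, such that $\x\smallsetminus\y$ consists of its SW and NE corners and $\y\smallsetminus\x$ consists of its NW and SE corners. It is \emph{empty} if its interior misses $\x$.

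Let $\GC(\G)$ be the vector space over $\F=\mathbb{Z}/2$ with the states as a basis. The coefficient of $\y$ in $\partial\x$ is the number of empty rectangles from $\x$ to $\y$ that cover no marked square. The identity $\partial^2=0$ is a consequence of the following basic fact, which does not involve the markings.

\begin{lemma}[{\cite[proof of Proposition 2.10]{MOST}; see also \cite[Chapter 4]{OSS}}]\label{lem:pairs}
Fix states $\x$ and $\z$. Consider all pairs consisting of an empty rectangle $r_1$ from $\x$ to some state and an empty rectangle $r_2$ from that state to $\z$, and call the $2$-chain $r_1+r_2$ the \emph{domain} of the pair. If $\x\ne\z$, then each domain arises from an even number of pairs. If $\x=\z$, then the domains are the $n$ rows and the $n$ columns, and each arises once.
\end{lemma}

A \emph{grid diagram} is a marked grid in which every marked square holds a single letter $X$ or $O$, with one of each in every row and column. In this case $\GC(\G)$ is the usual \emph{tilde} complex, and its homology $\GH(\G)$ carries the Maslov--Alexander bigrading.

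To read off the Legendrian link represented by $\G$, draw $\G$ in the plane, with a segment from $X$ to $O$ in each column and from $O$ to $X$ in each row. Rotate by $45^\circ$ clockwise, make the corners pointing left or right into cusps, and smooth the others. Conversely, any front can be put in \emph{rectilinear position}: flatten it, approximate its strands by zigzags of slopes $\pm1$, rotate by $45^\circ$ counterclockwise, and perturb so that no two segments are collinear. The corners then give a grid diagram for the link \cite[Section 4]{OST}.

The \emph{canonical states} $\x^+(\G)$ and $\x^-(\G)$ consist of the NE corners and the SW corners, respectively, of the squares holding an $X$. They are cycles, with homology classes $\lt^\pm(\G)\in\GH(\G)$. If $\G$ represents $\Lambda$, they also define the classes $\lh^\pm(\G)=\lh^\pm(\Lambda)$ in the \emph{hat} grid homology $\GHh(\G)\cong\HFK(-S^3,\Lambda)$. We quote three facts. The first two are from \cite[Theorems 1.1 and 7.1]{OST} (see also \cite[Chapter 12]{OSS}), and the third is from \cite{NOT}.
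\begin{enumerate}
\item[(G1)] The state $\x^\pm(\G)$ has bigrading
\[
\Bigl(\tb(\Lambda)\mp r(\Lambda)+1,\ \tfrac12\bigl(\tb(\Lambda)\mp r(\Lambda)+|\Lambda|\bigr)\Bigr).
\]
\item[(G2)] If $\G_0$ and $\G_1$ represent Legendrian isotopic links, there is an isomorphism $\GHh(\G_0)\to\GHh(\G_1)$ taking $\lh^\pm(\G_0)$ to $\lh^\pm(\G_1)$ for both signs.
\item[(G3)] There is an injection $j_*\colon\GHh(\G)\to\GH(\G)$ taking $\lh^\pm(\G)$ to $\lt^\pm(\G)$ for both signs.
\end{enumerate}

\section{Proofs of main results}\label{sec:proofs}

For a lattice point $c$, call the squares immediately SW and NE of $c$ the \emph{diagonal pair} at $c$, and the squares immediately NW and SE of $c$ the \emph{antidiagonal pair}. All of our projections rest on the following observation.

\begin{lemma}\label{lem:local}
Let $r$ be a rectangle from $\x$ to $\y$.
\begin{enumerate}
\item[(a)] If $c\in\x\smallsetminus\y$, then $r$ covers a square of the diagonal pair at $c$.
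\item[(b)] If $c\in\y\smallsetminus\x$, then $r$ covers a square of the antidiagonal pair at $c$.
\item[(c)] Otherwise, $r$ covers a square of both pairs or of neither.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), $c$ is the SW or NE corner of $r$. In case (b), it is the NW or SE corner. In case (c), it is not a corner, so of the four squares at $c$ the rectangle covers none, two adjacent ones, or all four.
\end{proof}

\subsection{Pinches}

\begin{proposition}\label{prop:pinch}
If $\Lambda_+$ is obtained from $\Lambda_-$ by a pinch, then these links have grid diagrams $\G_+$ and $\G_-$ admitting a chain map $\phi\colon\GC(\G_+)\to\GC(\G_-)$ with $\phi(\x^\pm(\G_+))=\x^\pm(\G_-)$.
\end{proposition}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.66,>=stealth]
\begin{scope}
\draw[thick,->] (1.4,1) .. controls (.5,.2) and (-.5,.2) .. (-1.4,1);
\draw[thick,->] (-1.4,-1) .. controls (-.5,-.2) and (.5,-.2) .. (1.4,-1);
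\node at (0,-2.4) {$\Lambda_+$};
\end{scope}
\begin{scope}[xshift=4.2cm]
\draw[gray] (-1,-1) grid (1,1);
\draw[thick,->] (-.5,1.7)--(-.5,-.5)--(-1.7,-.5);
\draw[thick,->] (.5,-1.7)--(.5,.5)--(1.7,.5);
\node[fill=white,inner sep=1pt] at (-.5,-.5) {$O$};
\node[fill=white,inner sep=1pt] at (.5,.5) {$O$};
\fill (0,0) circle (.09);
\node at (0,-2.4) {$\G_+$};
\end{scope}
\begin{scope}[xshift=9.6cm]
\draw[thick,->] (1.4,1) .. controls (1,.3) and (.7,0) .. (.25,0)
  .. controls (.7,0) and (1,-.3) .. (1.4,-1);
\draw[thick,->] (-1.4,-1) .. controls (-1,-.3) and (-.7,0) .. (-.25,0)
  .. controls (-.7,0) and (-1,.3) .. (-1.4,1);
\node at (0,-2.4) {$\Lambda_-$};
\end{scope}
\begin{scope}[xshift=13.8cm]
\draw[gray] (-1,-1) grid (1,1);
\draw[thick,->] (-.5,1.7)--(-.5,.5)--(1.7,.5);
\draw[thick,->] (.5,-1.7)--(.5,-.5)--(-1.7,-.5);
\node[fill=white,inner sep=1pt] at (-.5,.5) {$O$};
\node[fill=white,inner sep=1pt] at (.5,-.5) {$O$};
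\fill (0,0) circle (.09);
\node at (0,-2.4) {$\G_-$};
\end{scope}
\end{tikzpicture}
\caption{A pinch, in fronts and in grid diagrams. The dot is $c$.}
\label{fig:pinch}
\end{figure}

\begin{proof}
After applying $\rho$ to both links if necessary, we may assume that the upper arc of $\Lambda_+$ in the pinch disk runs from right to left. We claim that the diagrams can then be chosen as in Figure \ref{fig:pinch}.

To see this, replace the contents of the disk by a single crossing, ignoring orientations. Put the resulting front in rectilinear position, with this crossing at the origin $c$ of the $(u,v)$-plane. The upper right and lower left ends in the disk become the north and south arms at $c$, so these are oriented toward $c$, and the east and west arms are oriented away from $c$. For small $\epsilon>0$, slide the north arm onto the line $u=-\epsilon$, the south arm onto $u=\epsilon$, the west arm onto $v=-\epsilon$, and the east arm onto $v=\epsilon$. Reconnect the arms in two ways:
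\begin{itemize}
\item north to west at $(-\epsilon,-\epsilon)$, and south to east at $(\epsilon,\epsilon)$;
\item north to east at $(-\epsilon,\epsilon)$, and south to west at $(\epsilon,-\epsilon)$.
\end{itemize}
Neither creates a crossing. The new corners give smooth points of the front in the first case and cusps in the second, so we obtain diagrams $\G_+$ for $\Lambda_+$ and $\G_-$ for $\Lambda_-$. Each new corner is the head of a vertical segment, and is therefore an $O$. Since $\epsilon$ is small, the two rows involved are adjacent, as are the two columns. Thus the diagrams differ only in that two $O$ markings occupy the diagonal pair at $c$ in $\G_+$ and the antidiagonal pair in $\G_-$. None of these four squares holds an $X$.

The two diagrams have the same states. Define
\[
\phi(\x)=\begin{cases}\x&\text{if }c\notin\x,\\ 0&\text{if }c\in\x.\end{cases}
\]
By Lemma \ref{lem:local}(a), the states containing $c$ span a subcomplex of $\GC(\G_+)$. By (b), the states not containing $c$ span a subcomplex of $\GC(\G_-)$. By (c), the two differentials count the same rectangles between states not containing $c$. So the quotient by the first subcomplex equals the second subcomplex, and $\phi$ is the quotient map followed by the inclusion. In particular, it is a chain map.

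The canonical states depend only on the $X$ markings, so they are the same in both diagrams. They do not contain $c$, because no square at $c$ holds an $X$. Hence $\phi$ fixes them.
\end{proof}

\subsection{Births}

\begin{proposition}\label{prop:birth}
If $\Lambda_+$ is obtained from $\Lambda_-$ by a birth, then these links have grid diagrams $\G_+$ and $\G_-$ admitting a chain map $\phi\colon\GC(\G_+)\to\GC(\G_-)$ with $\phi(\x^\pm(\G_+))=\x^\pm(\G_-)$.
\end{proposition}

For a lattice point $c$ of a marked grid $\G$, let $\G/c$ be the result of erasing the two circles through $c$. A square of $\G/c$ is marked if it contains a marked square of $\G$. Define $\pi_c\colon\GC(\G)\to\GC(\G/c)$ by
\[
\pi_c(\x)=\begin{cases}\x\smallsetminus\{c\}&\text{if }c\in\x,\\ 0&\text{if }c\notin\x.\end{cases}
\]

\begin{lemma}\label{lem:erase}
If both squares of the antidiagonal pair at $c$ are marked, then $\pi_c$ is a chain map.
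\end{lemma}

\begin{proof}
By Lemma \ref{lem:local}(b), the kernel of $\pi_c$ is a subcomplex. If $\x$ and $\y$ both contain $c$, then the rectangles from $\x$ to $\y$ have no side on the circles through $c$. They are therefore the same subsets of the torus as the rectangles from $\pi_c(\x)$ to $\pi_c(\y)$. Such a rectangle covers a marked square in $\G$ exactly when it does in $\G/c$. If it covers none, then $c$ is not in its interior, so it is empty in $\G$ exactly when it is empty in $\G/c$.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1]
\begin{scope}
\draw[gray] (0,-.2)--(0,4.2) (2,-.2)--(2,4.2);
\foreach \t in {0,1,2,4} {\draw[gray] (-.2,\t)--(2.2,\t);}
\node at (.5,3.5) {$O$};
\node at (.5,.5) {$X$};
\node at (1,-.6) {$\G_-$};
\end{scope}
\begin{scope}[xshift=4cm]
\fill[black!15] (1,1) rectangle (2,3);
\foreach \t in {0,1,2} {\draw[gray] (\t,-.2)--(\t,4.2);}
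\foreach \t in {0,1,2,3,4} {\draw[gray] (-.2,\t)--(2.2,\t);}
\node at (.5,3.5) {$O$};
\node at (.5,.5) {$X$};
\node at (1.5,2.5) {$XO$};
\fill (1,1) circle (.07);
\fill (2,3) circle (.07);
\draw[fill=white] (1,3) circle (.07);
\draw[fill=white] (2,1) circle (.07);
\node[above left] at (1,1) {$p$};
\node[above right] at (2,3) {$q$};
\node[below left] at (1,3) {$a$};
\node[above right] at (2,1) {$p'$};
\node at (1,-.6) {$\G'$};
\end{scope}
\begin{scope}[xshift=8cm]
\foreach \t in {0,1,1.5,2} {\draw[gray] (\t,-.2)--(\t,4.2);}
\foreach \t in {0,1,2,2.5,3,4} {\draw[gray] (-.2,\t)--(2.2,\t);}
\node at (.5,3.5) {$O$};
\node at (.5,.5) {$X$};
\node at (1.25,2.25) {\scriptsize $X$};
\node at (1.75,2.75) {\scriptsize $X$};
\node at (1.25,2.75) {\scriptsize $O$};
\node at (1.75,2.25) {\scriptsize $O$};
\fill (1.5,2.5) circle (.06);
\node at (1,-.6) {$\G_+$};
\end{scope}
\end{tikzpicture}
\caption{The three grids for a birth. In $\G'$, the doubly marked square is $s$, and the shaded rectangle goes from $\x^+(\G')$ to $\x^+(\G_-)\cup\{a\}$. The dot in $\G_+$ is $b$.}
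\label{fig:birth}
\end{figure}

\begin{proof}[Proof of Proposition \ref{prop:birth}]
Let $\G_-$ be any diagram for $\Lambda_-$. Cut a square holding an $O$ into four by two new circles meeting at a point $a$. Keep the markings of its column to the left of the new vertical circle, and those of its row above the new horizontal circle. Put both an $X$ and an $O$ in the square $s$ immediately SE of $a$, and call the resulting marked grid $\G'$. Its canonical states are defined from the $X$ markings as before.

Next, cut $s$ into four by two more circles meeting at a point $b$. Replace the letters in $s$ by $X$'s on the diagonal pair at $b$ and $O$'s on the antidiagonal pair. This is a grid diagram $\G_+$; see Figure \ref{fig:birth}. Its front is that of $\G_-$ together with a small disjoint front having two cusps and no crossings, so it represents $\Lambda_+$.

As marked grids, $\G_+/b=\G'$ and $\G'/a=\G_-$, and Lemma \ref{lem:erase} applies at both $b$ and $a$. Let $h\colon\GC(\G')\to\GC(\G')$ count the empty rectangles that cover $s$ and no other marked square. We define $\phi$ as the composition
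\[
\GC(\G_+)\xrightarrow{\ \pi_b\ }\GC(\G')\xrightarrow{\ h\ }\GC(\G')\xrightarrow{\ \pi_a\ }\GC(\G_-).
\]

To see that $\phi$ is a chain map, it remains to check that $h$ is one. The coefficient of $\z$ in $(\partial h+h\partial)(\x)$ counts the pairs in Lemma \ref{lem:pairs} whose domain covers $s$ once and covers no other marked square. For $\z\neq\x$ this number is even. For $\z=\x$ it is two, coming from the row and the column of $s$, neither of which contains another marked square. Hence $\partial h=h\partial$.

We now follow the canonical states. The state $\x^+(\G_+)$ is $\x^+(\G')\cup\{b\}$, so $\pi_b$ sends it to $\x^+(\G')$. Let $q$ be the NE corner of $s$, which is the right-hand neighbor of $a$. Let $p$ be the point of $\x^+(\G')$ on the vertical circle through $a$, and let $p'$ be its right-hand neighbor. The $X$ in the column that was cut has NE corner $p'$ in $\G_-$ and $p$ in $\G'$. The other $X$ markings of $\G_-$ keep their NE corners. Thus
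\[
\x^+(\G')=\bigl(\x^+(\G_-)\smallsetminus\{p'\}\bigr)\cup\{p,q\}.
\]
A rectangle from $\x^+(\G')$ to a state containing $a$ must replace $p,q$ by $a,p'$, so it ends at $\x^+(\G_-)\cup\{a\}$. There are two such rectangles. One has $a$ as its SE corner and covers the $O$ next to $a$, so $h$ does not count it. The other has $a$ as its NW corner. It covers $s$ and lies within the column of $s$, so it is empty and covers no other marked square. Therefore $\pi_ah(\x^+(\G'))=\x^+(\G_-)$.

Reflection in the line of slope $-1$ through $a$ respects the construction of $\G'$, $\G_+$, and $\phi$ from $\G_-$, and interchanges NE and SW corners. The claim for $\x^-$ thus follows from the claim for $\x^+$ in the reflected diagram.
\end{proof}

\subsection{Putting it together}

\begin{proof}[Proof of Theorem \ref{thm:tilde}]
Call a linear map $\GH(\G_0)\to\GH(\G_1)$ \emph{good} if it takes $\lt^\pm(\G_0)$ to $\lt^\pm(\G_1)$ for both signs. If $\G_0$ and $\G_1$ represent Legendrian isotopic links, we get a good map by composing a left inverse of $j_*$, the isomorphism in (G2), and $j_*$. Propositions \ref{prop:pinch} and \ref{prop:birth} give good maps for pinches and births. Composing such maps along a decomposition of $L$, from top to bottom, gives a good map $\Psi\colon\GH(\G_+)\to\GH(\G_-)$.

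By (G1) and \eqref{eq:classical}, the bigrading of $\x^\pm(\G_-)$ minus that of $\x^\pm(\G_+)$ equals
\[
d=\bigl(\chi(L),\tfrac12(\chi(L)+|\Lambda_-|-|\Lambda_+|)\bigr)
\]
for both signs. The homogeneous component of $\Psi$ of bidegree $d$ is therefore also good, and we take it to be $\Phi_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose there is a decomposable cobordism from $\Lambda_-$ to $\Lambda_+$, and that $\lh^\pm(\Lambda_+)=0$ for one choice of sign. For that sign, $\lt^\pm(\G_+)=0$ by (G3), and so $\lt^\pm(\G_-)=0$ by Theorem \ref{thm:tilde}. Since $j_*$ is injective, $\lh^\pm(\Lambda_-)=0$.
\end{proof}

\end{document}
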